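\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\st}{\operatorname{st}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\RP}{\mathbb{RP}}

\begin{document}

\title{The prime 3-manifolds with $g_2\leq 28$ and the face vectors of the lens space $L(3,1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Walkup showed in 1970 that the minimum of $g_2$ over all triangulations is $0$ for the $3$-sphere, $10$ for the two sphere bundles over the circle, and $17$ for $\RP^3$. We determine the next prime $3$-manifold in this list. We prove that the minimum is $28$ for the lens space $L(3,1)$ and at least $29$ for every other closed prime $3$-manifold. As a consequence, we characterize the $f$-vectors of triangulations of $L(3,1)$. The main step, which uses no computer, is the inequality $g_2\geq \min\{f_0+13,29\}$ for $g_2$-irreducible triangulations of irreducible $3$-manifolds other than $\Sp^3$ and $\RP^3$. It reduces the problem to triangulations with at most $15$ vertices, where an enumeration of Lutz, Sulanke and Swartz applies.
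\end{abstract}

\noindent{\small{\em MSC 2020:} Primary 05E45; Secondary 57Q15, 57K30, 52C25.}

\section{Introduction}

All $3$-manifolds in this article are closed and connected, and all triangulations are simplicial. A triangulated $3$-manifold $K$ with $f_0$ vertices and $f_1$ edges has the $f$-vector $(f_0,f_1,2f_1-2f_0,f_1-f_0)$, and one sets $g_2(K)=f_1-4f_0+10$. Let $\Gamma(M)$ be the least value of $g_2$ on the triangulations of a $3$-manifold $M$. Walkup \cite{Walkup} proved that
\[
\Gamma(\Sp^3)=0,\qquad \Gamma(\Sp^2\times\Sp^1)=\Gamma(\Sp^2\tilde\times\Sp^1)=10,\qquad \Gamma(\RP^3)=17,
\]
and that $\Gamma(M)\geq 18$ for all other $M$. He also described all $f$-vectors of these four manifolds.

Much later work asks which spaces can occur when $g_2$ is small. Kalai \cite{Kalai} interpreted $g_2$ as the dimension of a space of stresses. Normal pseudomanifolds with $g_2\leq 2$ were classified in \cite{Kalai,NevoNovinsky,Zheng}, and Swartz \cite{Swartz} showed that a bound on $g_2$ leaves finitely many PL manifolds in each dimension. Basak and Swartz \cite{BasakSwartz} studied normal $3$-pseudomanifolds whose $g_2$ equals that of a vertex link. Basak, Gupta and Sarkar \cite{BGS} adapted Walkup's method to allow an excess of up to $9$, which carries the first step of his theorem over to spaces with one singularity and to certain spaces with two.

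Walkup's list itself has been harder to extend. Lutz, Sulanke and Swartz \cite{LSS} found the $f$-vectors of twenty connected sums of sphere bundles. They also enumerated by computer the $g_2$-irreducible triangulations (see Definition \ref{def:irr}) with $g_2\leq 20$, and all candidates for such triangulations with $f_0\leq 15$. Together with Brehm's $12$-vertex triangulation, this gives $21\leq\Gamma(L(3,1))\leq 28$. The known inequality $f_1>(9f_0+1)/2$ for $g_2$-irreducible triangulations \cite{LSS} allows up to $32$ vertices when $g_2\leq 27$, far beyond the range of the enumeration. To our knowledge, $\Sp^3$ and $\RP^3$ have remained the only irreducible $3$-manifolds for which $\Gamma$, or the set of $f$-vectors, is known (cf.\ \cite[Section 4.10]{KleeNovik}). Results on the least number of vertices, such as the recent theorem of Lee, Lim and Nevo \cite{LLN} on the $3$-torus, do not determine $\Gamma$. Our main result is the following.

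\begin{theorem}\label{thm:main}
A prime $3$-manifold $M$ satisfies $\Gamma(M)\leq 28$ if and only if it is one of
\[
\Sp^3,\qquad \Sp^2\times\Sp^1,\qquad \Sp^2\tilde\times\Sp^1,\qquad \RP^3,\qquad L(3,1).
\]
Moreover, $\Gamma(L(3,1))=28$.
\end{theorem}

\begin{corollary}\label{cor:fvectors}
The lens space $L(3,1)$ has a triangulation with $f_0$ vertices and $f_1$ edges if and only if $f_0\geq 12$ and $4f_0+18\leq f_1\leq\binom{f_0}{2}$.
\end{corollary}

We deduce these statements from a new lower bound.

\begin{theorem}\label{thm:bound}
Let $K$ be a $g_2$-irreducible triangulation of an irreducible $3$-manifold other than $\Sp^3$ and $\RP^3$. Then $g_2(K)\geq\min\{f_0(K)+13,\,29\}$.
\end{theorem}

The proof of Theorem \ref{thm:bound} uses no computer. Since $g_2\leq\binom{f_0-4}{2}$, it already gives $\Gamma(M)\geq 25$ for all these manifolds. It also shows that $g_2\leq 28$ forces $f_0\leq 15$. In that range we quote the published enumeration of \cite{LSS}, which we have not repeated. This is the only computer-assisted input to Theorem \ref{thm:main}.

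To prove Theorem \ref{thm:bound}, we choose a tetrahedron whose edges have large degrees and enlarge it to a maximal induced subcomplex whose regular neighborhood is a ball. An exact formula expresses $f_1-5f_0$ through one term for this subcomplex and one for its complement. Section 3 bounds the first term, and Section 4 bounds the second by means of the fundamental group. We use Walkup's local lemmas and Kalai's rigidity method. The idea of studying the complement of a contractible induced subcomplex comes from work on vertex numbers \cite{BagchiDatta,BrehmKuhnel}.

\section{Preliminaries}

Let $K$ be a triangulation of a $3$-manifold $M$, with vertex set $V$. We write $\lk(\sigma)$ and $\st(\sigma)$ for the link and the star of a face $\sigma$. The {\em degree} $d(\sigma)$ is the number of vertices of $\lk(\sigma)$. A triangle or tetrahedron is {\em missing} if it is not in $K$ but its boundary is. We put
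\[
\varepsilon(K)=f_1-5f_0=f_3-4f_0=g_2(K)-f_0-10.
\]
Recall that $M$ is {\em irreducible} if every PL $2$-sphere in $M$ bounds a ball. A prime $3$-manifold is either irreducible or one of the two sphere bundles over the circle.

\begin{definition}[\cite{LSS}]\label{def:irr}
The triangulation $K$ is {\em $g_2$-irreducible} if $g_2(K)=\Gamma(M)$, $K$ has no missing tetrahedron, and $K$ is not the boundary of the $4$-simplex.
\end{definition}

\begin{remark}\label{rem:exist}
Let $M\not\cong\Sp^3$ be irreducible. Among its triangulations with $g_2=\Gamma(M)$, one with the fewest vertices is $g_2$-irreducible. Indeed, a missing tetrahedron would give $K=K_1\#K_2$, where $K_2$ is a sphere and $K_1$ triangulates $M$ with fewer vertices. Moreover, $g_2(K_1)=g_2(K)-g_2(K_2)\leq g_2(K)$.
\end{remark}

The next result consists of Lemmas 10.1, 10.4 and 10.2 of \cite{Walkup}; see also \cite[Section 5]{LSS}.

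\begin{proposition}[\cite{Walkup}]\label{prop:walkup}
Let $K$ be $g_2$-irreducible.
\begin{enumerate}[$(i)$]
\item Every edge has degree at least $4$.
\item Every $3$-cycle in a vertex link bounds a triangle of that link.
\item Every edge lies in a missing triangle.
\end{enumerate}
\end{proposition}

Walkup states $(iii)$ in the form $\lk(u)\cap\lk(v)\neq\lk(uv)$. A minimal face of the difference cannot be an edge, which would give a missing tetrahedron, and it cannot be a triangle, by $(i)$. So it is a vertex, and this gives $(iii)$ as stated.

We use the following part of the enumeration in \cite[Section 5, Table 2]{LSS}.

\begin{proposition}[\cite{LSS}]\label{prop:census}
Let $K$ be a $g_2$-irreducible triangulation of an irreducible $3$-manifold $M$, with $f_0(K)\leq 15$ and $g_2(K)\leq 28$. Then either $M\cong\RP^3$, or $M\cong L(3,1)$ and $g_2(K)=28$.
\end{proposition}

For a graph $G$, put $g_2(G)=|E(G)|-4|V(G)|+10$. We call $G$ {\em rigid} if it has at least five vertices and is generically rigid in $\mathbb{R}^4$.

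\begin{proposition}[see \cite{Kalai}]\label{prop:rigid}
The graph of a vertex star of $K$ is rigid and has $g_2=0$. The union of two rigid graphs with at least four common vertices is rigid. If $G$ is rigid, then $g_2(G)$ is the dimension of its generic stress space. Hence $g_2(H)\leq g_2(G)$ for every rigid subgraph $H$ of $G$.
\end{proposition}

The last result we quote combines Kneser's theorem on free products \cite[Theorem 7.1]{Hempel}, the description of prime $3$-manifolds with free fundamental group \cite[Theorem 5.2]{Hempel}, and Perelman's theorem on $3$-manifolds with finite fundamental group \cite{MorganTian}.

\begin{proposition}\label{prop:top}
If $M$ is irreducible and $\pi_1(M)$ is a free product of copies of $\mathbb{Z}$ and $\mathbb{Z}_2$ (possibly of none), then $M$ is $\Sp^3$ or $\RP^3$.
\end{proposition}

Let $X\subseteq V$. We write $f_i(X)$ and $\chi(X)$ for the face numbers and the Euler characteristic of the induced subcomplex $K[X]$, and we call $X$ connected if $K[X]$ is. For a vertex $y$, let $P_y(X)$ and $Q_y(X)$ be the subcomplexes of $\lk(y)$ induced on the vertices in $X$ and on the vertices outside $X$, respectively. Let $t_i(X)$ be the number of tetrahedra with exactly $i$ vertices in $X$, and let $t(X)$ be the number of tetrahedra meeting $X$. We define the {\em weight} $\W(X)$ and the number $\delta(X)$ by
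\begin{align*}
\W(X)&=\sum_{e\text{ edge of }K[X]}\bigl(d(e)-4\bigr)-f_3(X),\\
\delta(X)&=\#\{\text{edges meeting }X\}-4|X|.
\end{align*}

If at least five vertices lie outside $X$, then $\delta(X)\geq 0$. Indeed, the graph of $K$ is rigid by Proposition \ref{prop:rigid}, so an infinitesimal motion that vanishes outside $X$ is zero. The $4|X|$ columns of the rigidity matrix belonging to $X$ are therefore independent.

\begin{lemma}\label{lem:count}
For every $X\subseteq V$, with $t_i=t_i(X)$,
\begin{align}
t_2+t_3+t_4&=\W(X)+4|X|-4\chi(X),\label{eq:a}\\
t_1&=2\sum_{y\notin X}\chi(P_y(X))-4\chi(X),\label{eq:b}\\
t(X)-3|X|&=\delta(X)+t_1/2-\chi(X).\label{eq:c}
\end{align}
Further, $\chi(V\setminus X)=\chi(X)$.
\end{lemma}

\begin{proof}
The degrees of the edges of $K[X]$ add up to $t_2+3t_3+6t_4$. Also $2f_2(X)=t_3+4t_4$ and $f_3(X)=t_4$. Substitution gives \eqref{eq:a}.

Consider the surface on which the barycentric coordinates of the vertices in $X$ add up to $1/2$. It bounds regular neighborhoods of both $K[X]$ and $K[V\setminus X]$, so its Euler characteristic equals both $2\chi(X)$ and $2\chi(V\setminus X)$. It consists of $t_1+t_3$ triangles and $t_2$ quadrilaterals. If it has $c$ vertices, then $2\chi(X)=c-(t_1+t_3)/2-t_2$. The complexes $P_y(X)$ with $y\notin X$ have altogether $c$ vertices, $t_2+3t_3/2$ edges and $t_3$ triangles. This gives \eqref{eq:b}.

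Finally, $2t(X)-t_1/2$ triangles meet $X$, and the alternating count of all faces meeting $X$ is $\chi(M)-\chi(V\setminus X)=-\chi(X)$. This gives \eqref{eq:c}.
\end{proof}

\section{Some lower bounds for vertex sets in $g_2$-irreducible triangulations}

Throughout this section, $K$ is $g_2$-irreducible. We call $X\subseteq V$ {\em clean} if it does not contain the three vertices of a missing triangle. We bound the weight of a clean set from below, and we show that a connected set which is not clean carries many stresses.

\begin{lemma}\label{lem:link}
Let $L$ be a vertex link of $K$, and let $P$ and $Q$ be induced subcomplexes of $L$ on complementary vertex sets. Let $\ell(P)$ be the number of triangles of $L$ with exactly one vertex in $P$. Then
\[
\ell(P)-4\chi(P)=\sum_{x\in V(P)}(\deg_L x-4)-f_2(P).
\]
This number is non-negative unless $Q$ is empty or a simplex.
\end{lemma}

\begin{proof}
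Let $a_i$ triangles of $L$ have exactly $i$ vertices in $P$. The identity follows from $\sum_x\deg_Lx=a_1+2a_2+3a_3$, $2f_1(P)=a_2+3a_3$ and $f_2(P)=a_3$.

Both $\ell$ and $\chi$ are additive over the components of $P$, and the hypothesis on $Q$ persists when $Q$ is enlarged. So we may assume that $P$ is connected and that $\chi(P)=1$. By Alexander duality, $Q$ is acyclic. Now $\ell(P)$ counts an edge of $Q$ twice if it lies in no triangle of $Q$, and once if it lies in exactly one.

If $Q$ has no triangle, then it is a tree with at least two edges, and $\ell(P)\geq 4$. Otherwise, the edges counted once form a non-zero cycle modulo $2$. If $\ell(P)\leq 3$, then they form a $3$-cycle, and $Q$ is one of the two discs that it bounds. By Proposition \ref{prop:walkup}$(ii)$, $Q$ is then a triangle or contains every vertex of $L$. Both are excluded.
\end{proof}

The {\em apex} over a triangle of a tetrahedron $\tau$ is the fourth vertex of the other tetrahedron containing that triangle. The four apexes of $\tau$ are distinct, since no edge has degree $3$. Let $j(\tau)$ be the number of apexes of $\tau$ of degree $6$. Note that the link of a vertex of degree $6$ is the octahedral sphere. We identify $\tau$ with its vertex set.

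\begin{lemma}\label{lem:monotone}
If $X$ is clean, then $\W(X)\geq 0$, and $\W(X)\geq\W(\tau)-j(\tau)$ for every tetrahedron $\tau\subseteq X$.
\end{lemma}

\begin{proof}
We treat the first statement as the case $\tau=\emptyset$. For $v\in X$, the difference $\W(X)-\W(X\setminus\{v\})$ is the number in Lemma \ref{lem:link}, with $P=P_v(X)$. Delete vertices outside $\tau$ one at a time, for as long as some such vertex has a complex $Q_v$, taken for the current set, that is neither empty nor a simplex. We reach a set $Y$ with $\tau\subseteq Y\subseteq X$ and $\W(Y)\leq\W(X)$, such that $Q_v(Y)$ is empty or a simplex for every $v\in Y\setminus\tau$.

Let $v\in Y\setminus\tau$. For each neighbor $x\in Y$ of $v$ there is a missing triangle $vxz$, and $z\in Q_v(Y)$ because $Y$ is clean. Thus $x$ is not adjacent in $\lk(v)$ to all vertices of $Q_v(Y)$. It follows that $Q_v(Y)$ is a maximal face of $\lk(v)$, that is, a triangle $abc$.

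Let $abc'$ be the other triangle of $\lk(v)$ containing $ab$. Then $c'\in Y$, and the missing triangle on $vc'$ must be $vc'c$. So $c'$ is adjacent in $K$ to $a$, $b$ and $c$. If $c'\notin\tau$, then $Q_{c'}(Y)$ is a simplex, so $abcc'\in K$ and $\lk(ab)$ is the $3$-cycle on $v,c,c'$. This contradicts Proposition \ref{prop:walkup}$(i)$. Hence $c'\in\tau$. In particular, $\tau=\emptyset$ forces $Y=\emptyset$, which proves the first statement.

Now let $\tau$ be a tetrahedron, and define $a',b'\in\tau$ in the same way. The vertices $a',b',c'$ are distinct, since $\lk(v)$ has no vertex of degree $3$. They are pairwise adjacent in $K$, and hence in $\lk(v)$, because $Y$ is clean. So $\lk(v)$ contains the graph of an octahedron. By Proposition \ref{prop:walkup}$(ii)$, it is that octahedron. Therefore $v$ is an apex of $\tau$ of degree $6$, and its only neighbors in $Y$ are $a',b',c'$. Each such $v$ contributes one tetrahedron and three edges of degree $4$ to $K[Y]$. Hence $\W(Y)\geq\W(\tau)-j(\tau)$.
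\end{proof}

\begin{lemma}\label{lem:average}
Put $c(\tau)=1/2$ if the tetrahedron $\tau$ has a vertex of degree $6$, and $c(\tau)=1$ otherwise. Then
\[
\sum_{\tau}c(\tau)\bigl(\W(\tau)-j(\tau)-4\bigr)\geq 5\varepsilon(K).
\]
\end{lemma}

\begin{proof}
Let $V_6$ be the set of vertices of degree $6$. No two of them are adjacent. Indeed, suppose $u,v\in V_6$ lie in a missing triangle $uvw$. Then $w$ is opposite to $v$ in $\lk(u)$ and to $u$ in $\lk(v)$. So the link of any vertex of $\lk(uv)$ contains the $3$-cycle $uvw$, contrary to Proposition \ref{prop:walkup}$(ii)$.

Since $\sum_e d(e)=6f_3$, we have
\[
\sum_\tau(\W(\tau)-4)=\sum_e d(e)(d(e)-4)-5f_3=5\varepsilon(K)+\sum_e(d(e)-4)(d(e)-5).
\]
For $x\in V_6$, the eight tetrahedra containing $x$ contribute $2\sum_{e\in\lk(x)}(d(e)-5)-16$ to this sum. Let $p$ be the number of triangles whose link consists of two vertices of $V_6$. Then $\sum_\tau c(\tau)j(\tau)=8|V_6|-p$. So the left side of the claimed inequality equals
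\[
5\varepsilon(K)+\sum_e\Bigl[(d(e)-5)(d(e)-4-o_e)+\frac{p_e}{3}\Bigr],
\]
where $o_e$ is the number of vertices of $V_6$ in $\lk(e)$, and $p_e$ is the number of the $p$ triangles that contain $e$.

As $o_e\leq\lfloor d(e)/2\rfloor$, the product in the bracket is non-negative unless $d(e)=6$ and $o_e=3$. In that case the product is $-1$ and $p_e=3$. So every bracket is non-negative.
\end{proof}

To treat sets that are not clean, we cut the union of their stars open.

\begin{definition}\label{def:unfold}
Let $X$ be connected. An {\em outer vertex} is a pair $(y,C)$, where $y\notin X$ and $C$ is a component of $P_y(X)$. For $v\in X$, let $S_v$ be the graph of $\st(v)$ with each $y\notin X$ replaced by the outer vertex $(y,C)$ for which $v\in C$. Let $G_X$ be the simple graph $\bigcup_{v\in X}S_v$.
\end{definition}

If $u,v\in X$ are adjacent, then $S_u$ and $S_v$ contain the same copy of the graph of $\st(uv)$. So the union of the $S_v$ over any connected subset of $X$ is rigid. Also, the edges of $G_X$ meeting $X$ correspond bijectively to the edges of $K$ meeting $X$.

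Let $m(X)$ be the number of outer vertices, and $E(X)$ the number of edges of $G_X$ between them. Let $e_0(X)$ be the number of edges of $K[V\setminus X]$ whose link lies in $K[X]$. Then
\begin{equation}\label{eq:unfold}
g_2(G_X)=\delta(X)+E(X)-4m(X)+10,\qquad E(X)\leq\tfrac32\,t_1(X)+e_0(X).
\end{equation}
To see the inequality, let $e$ be an edge of $K[V\setminus X]$. It has at most one copy in $G_X$ for each component of $\lk(e)\cap K[X]$. Unless $\lk(e)\subseteq K[X]$, the number of these components is half the number of tetrahedra that contain $e$ and have exactly one vertex in $X$.

\begin{lemma}\label{lem:thirteen}
If $X$ is connected and not clean, then $g_2(G_X)\geq 13$.
\end{lemma}

\begin{proof}
Let $T=\{u,v,w\}\subseteq X$ be a missing triangle. By Proposition \ref{prop:rigid}, it is enough to show that $H=S_u\cup S_v\cup S_w$ has $g_2(H)\geq 13$.

For $x\in T$, put $L_x=S_x-x$. For an edge $e=xy$ of $T$, let $C_e$ be the copy of the cycle $\lk(e)$ in $L_x\cap L_y$. An edge $zz'$ of $L_x\cap L_y$ with $z\in C_e$ belongs to $C_e$, by Proposition \ref{prop:walkup}$(ii)$ applied to the $3$-cycle $xyz'$ in $\lk(z)$. Hence $L_x\cap L_y$ is the disjoint union of $C_e$ and a graph $R_e$. This graph contains the third vertex of $T$. By inclusion and exclusion,
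\[
g_2(S_x\cup S_y)=d(e)-3+4|V(R_e)|-|E(R_e)|.
\]

Suppose that $|V(R_e)|\geq 5$. The graph $R_e$ is planar. It is not maximal planar, since otherwise its facial $3$-cycles would bound triangles forming a $2$-sphere properly contained in $\lk(x)$. So $|E(R_e)|\leq 3|V(R_e)|-7$, and $g_2(H)\geq g_2(S_x\cup S_y)\geq 13$. We may therefore assume that each $R_e$ has at most three vertices outside $T$.

Consider a vertex or an edge of $H-T$. Let it lie in $a$ of the graphs $L_x$ and in $b$ of the cycles $C_e$. It then lies in $k=\binom a2-b$ of the graphs $R_e$. Put $r=a-b-1$. No vertex link contains the $3$-cycle $uvw$, so $b\leq 2$. The possibilities are
\[
\begin{array}{c|cccccc}
(a,b)&(1,0)&(2,1)&(3,2)&(2,0)&(3,1)&(3,0)\\ \hline
r&0&0&0&1&1&2\\
k&0&0&1&1&2&3
\end{array}
\]
Let $\Delta=d(u)+d(v)+d(w)$ and $\lambda=d(uv)+d(vw)+d(uw)$. The sum of $a-b$ is $\Delta-6-\lambda$ over the vertices $z$ of $H-T$, and it is $3\Delta-18-3\lambda$ over the edges $f$ of $H-T$. There are $\Delta-3$ edges meeting $T$. Therefore
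\[
g_2(H)=\lambda+1+4\sum_z r(z)-\sum_f r(f).
\]

Every edge $f$ with $r(f)>0$ has an end $z$ with $r(z)>0$. To see this, assume by symmetry that $f\in R_{uv}$. An end with $r=0$ has $(a,b)=(3,2)$, so it lies on $C_{uw}$ and $C_{vw}$. By Proposition \ref{prop:walkup}$(ii)$, these cycles are induced in $L_u$ and $L_v$, respectively. If both ends had $r=0$, then $f$ would lie on both cycles, and $r(f)$ would be $0$.

A vertex outside $T$ has at most two neighbors in each graph $R_e-T$. So the table gives
\[
\sum_f r(f)\leq\sum_{f:\,r(f)>0}k(f)\leq\sum_{z:\,r(z)>0}2k(z)\leq 4\sum_z r(z).
\]
Thus $g_2(H)\geq\lambda+1\geq 13$.
\end{proof}

\section{The complement of a maximal ball}

In this section, $K$ is a $g_2$-irreducible triangulation of an irreducible $3$-manifold $M$ other than $\Sp^3$ and $\RP^3$. Let $D_v$ be the closed $3$-cell dual to a vertex $v$. Then $\N(X)=\bigcup_{v\in X}D_v$ is a regular neighborhood of $K[X]$. For $y\notin X$, the set $D_y\cap\N(X)$ is a regular neighborhood of a copy of $P_y(X)$ in the sphere $\partial D_y$. We refer to \cite{RourkeSanderson} for the PL topology used here.

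Fix a tetrahedron $\tau$. Let $A\supseteq\tau$ be maximal under inclusion among the vertex sets for which $\N(A)$ is a $3$-ball, and put $B=V\setminus A$. For $y\in B$, let $m_y$ be the number of components of $P_y(A)$. Put
\[
B_0=\{y\in B: m_y=0\},\qquad B_1=B\setminus B_0.
\]

\begin{lemma}\label{lem:ball}
If $y\in B_1$, then $m_y\geq 2$ and every component of $P_y(A)$ is contractible.
\end{lemma}

\begin{proof}
Suppose $m_y=1$. Then $\N(A\cup\{y\})$ is a union of two balls along a connected subsurface of their boundaries, so it is a $3$-sphere with finitely many open balls removed. Each of its boundary spheres bounds a ball in $M$. Since $M\not\cong\Sp^3$, one of these balls contains $\N(A\cup\{y\})$. This ball is a union of dual cells, contrary to the maximality of $A$.

Now suppose that a component of the surface $D_y\cap\N(A)$ is not a disc. Choose a simple closed curve in its interior that separates two of its boundary circles. The curve bounds a properly embedded disc in each of the balls $D_y$ and $\N(A)$. The two discs form a sphere, which bounds a ball $U$. This sphere misses $D_z$ for all $z\in B\setminus\{y\}$, and there are such cells on both sides of it. Let $Y\neq\emptyset$ be the set of these $z$ with $D_z\subseteq U$.

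The set $U\cap D_y$ is a ball meeting $\partial U$ in a disc, so the closure of $U\setminus D_y$ is a ball. It meets the closure of $\N(A)\setminus U$, which is also a ball, in a disc. The union of these two balls is $\N(A\cup Y)$. This again contradicts maximality.
\end{proof}

We define
\[
s=\sum_{y\in B}(m_y-2),\qquad \Phi=f_3(B)+2s,\qquad \gamma=\W(A)+|A|-1.
\]

\begin{lemma}\label{lem:identity}
We have $\gamma\geq g_2(G_A)$, and
\begin{align}
\varepsilon(K)&=\W(A)+\Phi-8,\label{eq:eps}\\
g_2(K)&=\gamma+|B|+\Phi+3,\label{eq:g2}\\
f_1(B)&=3|B|-3+s+f_3(B).\label{eq:edges}
\end{align}
\end{lemma}

\begin{proof}
Put $m=m(A)=2|B|+s$. We have $\chi(A)=\chi(B)=1$. By Lemma \ref{lem:ball} and \eqref{eq:b}, $t_1(A)=2m-4$. Adding $f_3(B)$ and \eqref{eq:a}, we get
\[
f_3(K)=f_3(B)+2m+\W(A)+4|A|-8.
\]
This is \eqref{eq:eps}, and \eqref{eq:g2} follows. Equation \eqref{eq:edges} follows from $\chi(B)=1$ and $2f_2(B)=4f_3(B)+t_1(A)$.

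By \eqref{eq:a} and \eqref{eq:c}, $\delta(A)=\gamma+m-4$. For $y\in B_1$, Lemma \ref{lem:ball} and Alexander duality show that $Q_y(A)$ is connected and is not a single vertex. So it has no isolated vertex, which means that $e_0(A)=0$. Now \eqref{eq:unfold} gives $E(A)\leq 3m-6$ and $g_2(G_A)\leq\gamma$.
\end{proof}

Put $s_1=\sum_{y\in B_1}(m_y-2)\geq 0$, and write $\theta(X)=t(X)-3|X|$. Then
\begin{equation}\label{eq:phi}
\Phi=f_3(B_1)+2s_1+\sum_X\bigl(\theta(X)-|X|\bigr),
\end{equation}
where $X$ runs over the components of $B_0$.

\begin{lemma}\label{lem:far}
Let $X$ be a component of $B_0$. Then $|B_1|\geq 6$, and the following hold.
\begin{enumerate}[$(i)$]
\item If $X$ is not clean, then $\theta(X)\geq 17$.
\item If $X$ is clean, then $\theta(X)-|X|\geq 4$.
\item If $X=B_0$ is clean and $\theta(X)-|X|\leq 5$, then $X$ is a single vertex of degree $6$.
\end{enumerate}
\end{lemma}

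\begin{proof}
We write $t_1,\delta,m,E,e_0,\theta,P_y,Q_y$ for the data of $X$. Every neighbor $y\notin X$ of $X$ lies in $B_1$. So $\lk(y)$ contains two vertices of $A$ that are not adjacent in $\lk(y)$. No vertex of $A$ has a neighbor in $X$. Hence $Q_y$ contains an edge and is not a simplex.

Let $\Sigma$ be the boundary modulo $2$ of the set of tetrahedra meeting $X$. It has at most $t_1$ triangles, and its vertices are neighbors of $X$ outside $X$. For every such neighbor $y$, the link of $y$ in $\Sigma$ is a cycle modulo $2$ that separates a vertex of $X$ from a vertex of $A$ in $\lk(y)$. By Proposition \ref{prop:walkup}$(ii)$, it has at least four edges. So $\Sigma$ has at least five vertices. With exactly five, all its links would be $4$-cycles, and it would have $20/3$ triangles. Therefore $\Sigma$ has at least six vertices, and
\[
|B_1|\geq 6,\qquad m\geq 6,\qquad t_1\geq 8.
\]
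If $t_1=8$, then $\Sigma$ is an octahedral sphere.

$(i)$ Let $y\notin X$ be a neighbor of $X$. By Alexander duality, $\chi(P_y)=\beta_0(P_y)-\beta_0(Q_y)+1$, where $\beta_0$ counts components. These complexes $Q_y$ have $2e_0$ isolated vertices in total, and each has a component containing an edge. So $\sum_{y\notin X}\chi(P_y)\leq m-2e_0$. From \eqref{eq:b}, \eqref{eq:c} and \eqref{eq:unfold},
\[
\theta=\delta+\tfrac34t_1-\tfrac12\sum_{y\notin X}\chi(P_y)\geq\delta+\tfrac12(E-m).
\]
Lemma \ref{lem:thirteen} gives $\delta+E\geq 4m+3$, and hence $2\theta\geq\delta+3m+3$. If $m\geq 10$, then $2\theta\geq 33$, because $\delta\geq 0$. If $6\leq m\leq 9$, then $\delta\geq 4m+3-\binom m2$, so $2\theta\geq 7m+6-\binom m2\geq 33$. Thus $\theta\geq 17$.

$(ii)$ By Lemma \ref{lem:link} and \eqref{eq:b},
\[
3t_1=\sum_{y\notin X}\ell(P_y)\geq 4\sum_{y\notin X}\chi(P_y)=2t_1+8\chi(X),
\]
so $t_1\geq 8\chi(X)$. By \eqref{eq:a} and Lemma \ref{lem:monotone},
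\[
\theta-|X|=\W(X)+t_1-4\chi(X)\geq t_1-4\chi(X)\geq t_1/2\geq 4.
\]

$(iii)$ The number $t_1$ is even by \eqref{eq:b}. So the inequalities in $(ii)$ force $t_1=8$ and $\chi(X)=1$. The octahedral sphere $\Sigma$ divides $K$ into two sides, one of which has $X$ as its set of interior vertices. Let $\theta^*$ be the number of tetrahedra of the other side minus three times its number of interior vertices. Since $g_2=f_3-3f_0+10$, we have $g_2(K)=\theta+\theta^*-8$.

One of the two sides is a ball. Replacing it by a cone over $\Sigma$ gives a triangulation of $M$ in which the corresponding number $\theta$ or $\theta^*$ is $5$. As $g_2(K)=\Gamma(M)$, we get $\min\{\theta,\theta^*\}\leq 5$.

By \eqref{eq:c}, $\delta=\theta-3$. So the graph of $K[A\cup B_1]$ has $g_2=g_2(K)-\delta=\theta^*-5$. This graph is rigid, since the stars of the vertices of $A$ form a spanning rigid subgraph. By Proposition \ref{prop:walkup}$(iii)$, it contains one of these stars together with an additional edge between two vertices of the star. Hence $\theta^*-5\geq 1$. It follows that $\theta\leq 5$, and $(ii)$ gives $|X|=1$. The link of this vertex is $\Sigma$.
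\end{proof}

We now bring in the fundamental group. Suppose that, for some tetrahedra of $K$, we have chosen one lift each to the universal cover $\widetilde M$. The {\em multiplicity} of a vertex of $K$ is the number of its lifts that are vertices of chosen tetrahedra. We call a vertex {\em triple} if its multiplicity is at least $3$. The next lemma is a covering argument of the kind used in the study of the Lusternik--Schnirelmann category (cf.\ \cite{GG}).

\begin{lemma}\label{lem:triple}
If a lift has been chosen for every tetrahedron, then at least three vertices are triple.
\end{lemma}

\begin{proof}
Suppose that the set $Z$ of triple vertices has at most two elements. The preimage of $K[Z]$ in $\widetilde M$ is a locally finite disjoint union of vertices or edges. Its complement $Y$ is therefore simply connected.

Let $F$ be the union of the chosen tetrahedra. The translates $gF$, for $g\in\pi_1(M)$, cover $\widetilde M$. If a point lies in three of them, then so do all vertices of the smallest face containing it, and the point is not in $Y$. So the nerve of the cover of $Y$ by the components of the sets $gF\cap Y$ is a graph. This is a locally finite cover by connected closed subpolyhedra, so $\pi_1(Y)$ surjects onto the fundamental group of the nerve. Hence the nerve is a tree.

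The group $\pi_1(M)$ acts on this tree, freely on its vertices. After each edge is subdivided once, the action has no inversions, trivial edge stabilizers, and vertex stabilizers of order at most $2$. By Bass--Serre theory \cite{Serre}, $\pi_1(M)$ is a free product of copies of $\mathbb{Z}$ and $\mathbb{Z}_2$. This contradicts Proposition \ref{prop:top}.
\end{proof}

\begin{lemma}\label{lem:six}
If $B_0$ is clean, then $\Phi\geq 6$ and $|B|\geq 7$.
\end{lemma}

\begin{proof}
If $\Phi\geq 6$, then $s+f_3(B)\geq 3$. Then \eqref{eq:edges} gives $\binom{|B|}{2}\geq 3|B|$, so $|B|\geq 7$. We therefore suppose that $\Phi\leq 5$, and we construct lifts that contradict Lemma \ref{lem:triple}.

Choose a lift of the contractible complex $K[A]$. For each tetrahedron meeting $A$, take the unique lift that meets it. Every vertex of $A$ now has multiplicity $1$, and every $y\in B$ has multiplicity at most $m_y$. So at most $s_1$ vertices are triple. It remains to lift the tetrahedra of $K[B]$.

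Call a triangle of an unlifted tetrahedron $\sigma$ {\em covered} if the other tetrahedron containing it has been lifted. A covered triangle determines a lift of $\sigma$. We use two rules.
\begin{enumerate}
\item[(R1)] If $\sigma$ has a covered triangle, take the lift that it determines. Only the multiplicity of the opposite vertex can increase.
\item[(R2)] If $\sigma$ has three covered triangles whose common vertex is not triple, then two of them determine the same lift. Take this lift. No multiplicity increases.
\end{enumerate}

\noindent\textbf{Case 1:} $B_0\neq\emptyset$. By \eqref{eq:phi} and Lemma \ref{lem:far}, $B_0$ is a single vertex $u$ of degree $6$, $s_1=0$ and $f_3(B_1)\leq 1$. If $K[B_1]$ has a tetrahedron, then one of its triangles is not in $\lk(u)$. This triangle is covered, and we apply (R1). Next we lift each tetrahedron containing $u$ by (R1), using the triangle opposite to $u$. In all, at most two vertices become triple, a contradiction.

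\smallskip
\noindent\textbf{Case 2:} $B_0=\emptyset$. Then $f_3(B)+2s_1\leq 5$, and so $s_1\leq 2$. Apply (R2) for as long as possible. Let $J$ be the graph whose nodes are the remaining tetrahedra, two being adjacent if they share a triangle. It is non-empty by Lemma \ref{lem:triple}. It has no isolated node, since all four vertices of such a tetrahedron would be triple. Hence $J$ has at least two nodes, and $s_1\leq 1$. Since the apexes of a tetrahedron are distinct, $J$ has no $3$-cycle.

If $s_1=1$, then $J$ is a path with two or three nodes. In each of its two end tetrahedra, the vertex opposite to the uncovered triangle is triple, as (R2) does not apply. These two vertices are distinct: this is clear for two nodes, and for three nodes they are apexes of the middle tetrahedron. This contradicts $s_1=1$.

So $s_1=0$, and no vertex is triple. Then $J$ has at most five nodes, all of degree at least $2$. It therefore contains a cycle $\sigma_1,\dots,\sigma_k$ with $k\in\{4,5\}$.

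We claim that these $k$ tetrahedra have a common edge. A vertex of $\sigma_{i-1}\cap\sigma_{i+1}$ lies in $\sigma_i$, because the apexes of $\sigma_i$ are distinct. As $k\leq 5$, a vertex that lies in some but not all of the $\sigma_i$ thus lies in a single run of at most $k-2$ consecutive ones. Exactly one run starts at each $\sigma_i$. If $c$ vertices are common to all the $\sigma_i$, then $4k\leq ck+k(k-2)$, so $c\geq 6-k$. If $k=5$ and $c=1$, then every run has length $3$. The link of the common vertex then contains five triangles $x_ix_{i+1}x_{i+2}$, $i\in\mathbb{Z}_5$. They form a M\"obius strip, which is impossible in a sphere. This proves the claim.

Write $\sigma_i=pqx_ix_{i+1}$. If $J$ has a node outside the cycle, then this node has a covered triangle, since $J$ has no $3$-cycle. We lift it by (R1). All triangles $px_ix_{i+1}$ are now covered, and we use them to lift the $\sigma_i$ by (R1). This last step can increase only the multiplicity of $q$. Again at most two vertices are triple, a contradiction.
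\end{proof}

\section{Prime 3-manifolds with $g_2\leq 28$}

\begin{lemma}\label{lem:final}
Let $K$ be as in Theorem \ref{thm:bound}, with $g_2(K)\leq 28$. Then $f_0(K)\geq 11$, and for every tetrahedron $\tau$,
\[
\varepsilon(K)\geq\max\{0,\,\W(\tau)-j(\tau)\}-2.
\]
\end{lemma}

\begin{proof}
Choose $A\supseteq\tau$ as in Section 4. If $A$ is clean, then $\gamma\geq|A|-1\geq 3$ by Lemma \ref{lem:monotone}. If it is not, then $\gamma\geq 13$ by Lemmas \ref{lem:thirteen} and \ref{lem:identity}. From \eqref{eq:g2} and \eqref{eq:phi},
\[
g_2(K)\geq\gamma+3+|B_1|+\sum_X\theta(X),
\]
where $X$ runs over the components of $B_0$. By Lemma \ref{lem:far}, every $\theta(X)$ is positive, and a component that is not clean would give $g_2(K)\geq 3+3+6+17=29$. So $B_0$ is clean.

Lemma \ref{lem:six} now gives $\Phi\geq 6$ and $|B|\geq 7$. By \eqref{eq:g2}, $\gamma\leq 28-7-6-3=12$. So $A$ is clean as well. The inequality follows from \eqref{eq:eps} and Lemma \ref{lem:monotone}, and $f_0=|A|+|B|\geq 11$.
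\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bound}]
Suppose $g_2(K)\leq 28$. Let $\mu$ be the maximum of the integer $\W(\tau)-j(\tau)$ over all tetrahedra. By Lemma \ref{lem:final}, $\varepsilon(K)\geq -2$ and $f_3=4f_0+\varepsilon(K)\geq 42$.

If $\mu\leq 3$, then Lemma \ref{lem:average} gives $-f_3/2\geq 5\varepsilon(K)\geq -10$, which is false. So $\mu\geq 4$, and Lemma \ref{lem:final} gives $\varepsilon(K)\geq 2$. The right side in Lemma \ref{lem:average} is then positive, so $\mu\geq 5$. Applying Lemma \ref{lem:final} once more, we get $\varepsilon(K)\geq 3$. This says that $g_2(K)\geq f_0+13$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The first four manifolds have $\Gamma\leq 17$ by \cite{Walkup}. Brehm's triangulation of $L(3,1)$ has the $f$-vector $(12,66,108,54)$ (see \cite{Lutz,LSS}), so $\Gamma(L(3,1))\leq 28$.

Conversely, let $M$ be prime, with $\Gamma(M)\leq 28$, and not one of the first four manifolds. Then $M$ is irreducible, and it has a $g_2$-irreducible triangulation $K$ by Remark \ref{rem:exist}. Theorem \ref{thm:bound} gives $f_0(K)\leq 15$. By Proposition \ref{prop:census}, $M\cong L(3,1)$ and $\Gamma(M)=g_2(K)=28$.
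\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:fvectors}]
Theorem \ref{thm:main} gives $4f_0+18\leq f_1\leq\binom{f_0}{2}$, and hence $f_0\geq 12$.

For the converse we use edge expansions, following the approach of \cite{Walkup,LSS}. Let $C$ be a $k$-cycle in $\lk(v)$, dividing it into discs $D$ and $D'$. Replace $\st(v)$ by $(u\star D)\cup(u'\star D')\cup(uu'\star C)$, where $u$ and $u'$ are new vertices. This preserves the manifold, adds one vertex, and increases $g_2$ by $k-3$.

Suppose that $L(3,1)$ has an $n$-vertex triangulation whose graph is complete and in which some vertex link has a Hamiltonian cycle. Its $g_2$ is $\binom{n-4}{2}$. By repeatedly cutting an ear off a disc bounded by the cycle, we find cycles of all lengths $3,\dots,n-1$ in that link. So every value of $g_2$ from $\binom{n-4}{2}$ to $\binom{n-3}{2}$ occurs with $n+1$ vertices. For $k=n-1$ the new graph is complete, and $\lk(u)=D\cup(u'\star C)$ again has a Hamiltonian cycle. So the step can be repeated. Subdividing a tetrahedron adds a vertex without changing $g_2$, and this supplies the smaller values.

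It remains to start the induction at $n=12$. Brehm's triangulation has a complete graph and $g_2=28$. It is $g_2$-irreducible by Theorem \ref{thm:main} and Remark \ref{rem:exist}, so its vertex links have no separating $3$-cycles. By Whitney's theorem \cite{Whitney}, every such triangulated $2$-sphere has a Hamiltonian cycle.
\end{proof}

\begin{remark}
Theorem \ref{thm:main} also restricts singularities in higher dimensions. Let $\Delta$ be a normal $d$-pseudomanifold with $d\geq 4$, and put $g_2(\Delta)=f_1-(d+1)f_0+\binom{d+2}{2}$. Then $g_2(\lk(\sigma))\leq g_2(\Delta)$ for every $(d-4)$-face $\sigma$ \cite{Fogelsanger,Kalai}. So if $g_2(\Delta)\leq 28$, only the five prime $3$-manifolds of Theorem \ref{thm:main} can occur as links, and $L(3,1)$ requires $g_2(\Delta)=28$. Iterated one-vertex suspensions of Brehm's triangulation attain this value for every $d$.
\end{remark}

\begin{remark}
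We use irreducibility of $M$ in an essential way in Section 4, and Theorem \ref{thm:main} does not cover connected sums. Murai and Novik \cite{MuraiNovik} proved that $g_2$ is at least ten times the rank of the fundamental group. Hence a non-prime $3$-manifold with $\Gamma\leq 28$ has exactly two prime summands, both with cyclic fundamental group. We do not determine which of these sums occur.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BagchiDatta} B. Bagchi and B. Datta, Combinatorial triangulations of homology spheres, {\em Discrete Math.} {\bf 305} (2005), 1--17.

\bibitem{BGS} B. Basak, R. K. Gupta and S. Sarkar, A characterization of normal 3-pseudomanifolds with at most two singularities, arXiv:2104.03751.

\bibitem{BasakSwartz} B. Basak and E. Swartz, Three-dimensional normal pseudomanifolds with relatively few edges, {\em Adv. Math.} {\bf 365} (2020), 107035.

\bibitem{BrehmKuhnel} U. Brehm and W. K\"uhnel, Combinatorial manifolds with few vertices, {\em Topology} {\bf 26} (1987), 465--473.

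\bibitem{Fogelsanger} A. Fogelsanger, {\em The generic rigidity of minimal cycles}, Ph.D. thesis, Cornell University, 1988.

\bibitem{GG} J. C. G\'omez-Larra\~naga and F. Gonz\'alez-Acu\~na, Lusternik--Schnirelmann category of 3-manifolds, {\em Topology} {\bf 31} (1992), 791--800.

\bibitem{Hempel} J. Hempel, {\em 3-Manifolds}, Ann. of Math. Studies 86, Princeton University Press, 1976.

\bibitem{Kalai} G. Kalai, Rigidity and the lower bound theorem 1, {\em Invent. Math.} {\bf 88} (1987), 125--151.

\bibitem{KleeNovik} S. Klee and I. Novik, Face enumeration on simplicial complexes, arXiv:1505.06380.

\bibitem{LLN} S. Lee, G. Lim and E. Nevo, The minimum size of the 3-dimensional torus, arXiv:2611.15358.

\bibitem{Lutz} F. H. Lutz, Triangulated manifolds with few vertices: Geometric 3-manifolds, arXiv:math/0311116.

\bibitem{LSS} F. H. Lutz, T. Sulanke and E. Swartz, $f$-Vectors of 3-manifolds, {\em Electron. J. Combin.} {\bf 16}(2) (2009), R13.

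\bibitem{MorganTian} J. Morgan and G. Tian, {\em Ricci Flow and the Poincar\'e Conjecture}, Clay Math. Monographs 3, Amer. Math. Soc., 2007.

\bibitem{MuraiNovik} S. Murai and I. Novik, Face numbers and the fundamental group, {\em Israel J. Math.} {\bf 222} (2017), 297--315.

\bibitem{NevoNovinsky} E. Nevo and E. Novinsky, A characterization of simplicial polytopes with $g_2=1$, {\em J. Combin. Theory Ser. A} {\bf 118} (2011), 387--395.

\bibitem{RourkeSanderson} C. P. Rourke and B. J. Sanderson, {\em Introduction to Piecewise-Linear Topology}, Springer, 1972.

\bibitem{Serre} J.-P. Serre, {\em Trees}, Springer, 1980.

\bibitem{Swartz} E. Swartz, Topological finiteness for edge-vertex enumeration, {\em Adv. Math.} {\bf 219} (2008), 1722--1728.

\bibitem{Walkup} D. W. Walkup, The lower bound conjecture for 3- and 4-manifolds, {\em Acta Math.} {\bf 125} (1970), 75--107.

\bibitem{Whitney} H. Whitney, A theorem on graphs, {\em Ann. of Math.} {\bf 32} (1931), 378--390.

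\bibitem{Zheng} H. Zheng, A characterization of homology manifolds with $g_2\leq 2$, {\em J. Combin. Theory Ser. A} {\bf 153} (2018), 31--45.

\end{thebibliography}

\end{document}
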